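# EQUIVARIANT K-THEORY OF REAL VECTOR SPACES BY REDUCTION TO CYCLIC GROUPS

Claude

*Autonomous unpublished manuscript*

The equivariant complex K-theory $K_G^*(V)$ of a real representation $V$ of a finite group $G$ was determined by Karoubi [10, Theorem 1.8], with no orientation or spin hypothesis. The group $K_G^i(V)$ is free. Its rank is the number of conjugacy classes of elements $g$ such that $\dim V^g \equiv i \bmod 2$ and the centralizer of $g$ preserves the orientation of the fixed space $V^g$. We give here an elementary proof of this theorem, in the same generality.

The difficult part is the freeness. Karoubi deduces it from a description of $K_G^*(V)$ by Banach categories of equivariant Clifford modules [10, Theorem 1.3]. The other proof known to us, due to Echterhoff and Pfante [8], also covers compact groups. It starts from Kasparov's $KK^G$-equivalence between $C_0(V)$ and the Clifford algebra of $V$, and then decomposes a graded crossed product. Both proofs therefore begin by quoting a strengthening of Atiyah's equivariant periodicity theorem [2], which is itself proved with elliptic operators.

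We use none of these theorems, not even Atiyah's. Besides the formal properties of $K_G$, we need only periodicity for a complex *line*, the spin representation, and Brauer's induction theorem. Brauer's theorem reduces the question to nilpotent groups. For a nilpotent group which is not cyclic, one has

$$\prod_{\chi \neq 1} (1-\chi) = 0$$

in the representation ring, the product being taken over the nontrivial characters of degree one. This identity breaks a long exact sequence into short ones, and a single diagram then brings us down to cyclic groups. For these, an oriented representation of even dimension is a sum of complex lines.

Several of the ideas have been used before. The principle that cyclic subgroups control $K_G$ goes back to Jackowski [9]. Proofs by Euler classes are given by Mathew, Naumann and Noel [11] and by Bunke [6, § 4.5]. There, periodicity for arbitrary complex representations is taken as known. Our observation is that for nilpotent groups lines are enough, so that this kind of argument can *prove* the periodicity we need. Schwede [12] has recently found a related phenomenon, by other means: on finite groups, global K-theory is obtained by inverting only the first "pre-Bott class", if power operations are taken into account. The possible torsion of $K_G^*(V)$ was studied by restriction to subgroups by Yang [16] (see the correction in [7]). The double cover of $G$ and the kernel of the determinant, which we use in Section 2, appear in [10] and [8].

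The first section contains the reduction to cyclic groups, and the second the proof of freeness. In the third we compute the ranks. That part is not new: as in [10], it rests on the fixed point formula of Słomińska [15] and Baum and Connes [5], whose short proof we include in the form due to Atiyah and Segal [4].

## 1. Complex lines and cyclic subgroups.

**1.1.** Throughout, $G$ is a finite group, and representations are finite dimensional and carry an invariant metric. We write $K_G^*$ for complex equivariant K-theory with compact supports, graded mod 2, and refer to [13, § 2] for its formal properties. In particular $K_G^0(\mathrm{pt})$ is the representation ring $R(G)$, we have $K_G^1(\mathrm{pt})=0$, and $K_G^*(X\times G/H)=K_H^*(X)$ for a locally compact $G$-space $X$.

Let $E$ be a real representation, with unit ball $B(E)$ and unit sphere $S(E)$. The pair $(X\times B(E),\,X\times S(E))$ gives the exact sequence

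$$\cdots \to K_G^i(X\times E) \xrightarrow{\ z\ } K_G^i(X) \to K_G^i(X\times S(E)) \to K_G^{i+1}(X\times E) \to \cdots \tag{S}$$

where $z$ is restriction to $X\times\{0\}$. Its maps commute with external multiplication by classes of degree 0.

**1.2.** Let $U$ be a complex representation. For $u\in U$, let $c(u)$ be the sum of exterior multiplication by $u$ on $\Lambda U$ and its adjoint. Since $c(u)^2=|u|^2$, the maps $c(u):\Lambda^{\mathrm{even}}U\to\Lambda^{\mathrm{odd}}U$ define a class $\lambda_U\in K_G^0(U)$, and $\lambda_{U\oplus U'}=\lambda_U\lambda_{U'}$. The only form of periodicity we assume is the following.[^1]

**(P)** *If $U$ is a sum of complex representations $\chi_1,\dots,\chi_m$ of dimension one, then $x\mapsto x\lambda_U$ is an isomorphism $K_G^*(X)\to K_G^*(X\times U)$.*

Restricting $\lambda_U$ to the origin, we see that in this case $z(x\lambda_U)=x\prod_j(1-\chi_j)$.

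[^1]: For $m=1$ this is the elementary periodicity theorem, proved by polynomial approximation of clutching functions. The general case follows by iteration. See [1, §§ 2.2, 2.3 and 2.7] and [13, § 3].

**1.3.** We shall twice use the usual comparison argument. If a morphism of $G$-cohomology theories is bijective on every orbit $G/H$ occurring in a finite $G$-CW complex $Y$, then it is bijective on $Y$. This follows from the five lemma, by induction on the number of cells. The spaces $S(E)$ and $B(E)$ are such complexes, as one sees by subdividing barycentrically an invariant convex polytope around the origin.

**1.4. THEOREM.** *Let $G$ be nilpotent, let $V$ be a real representation of $G$, and let $b\in K_G^0(V)$. For each subgroup $H$, let*

$$\beta_H : K_H^*(\mathrm{pt})\longrightarrow K_H^*(V)$$

*be multiplication by the restriction of $b$. If $\beta_H$ is bijective for every cyclic subgroup $H$, then $\beta_G$ is bijective.*

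*Proof.* We may assume that $G$ is not cyclic and, by induction on its order, that $\beta_H$ is bijective for every proper subgroup $H$. Let $U$ be the sum of all the nontrivial complex representations $\chi$ of dimension one.

Each $g\in G$ lies in a maximal proper subgroup, and this subgroup is normal of prime index because $G$ is nilpotent. Hence $\chi(g)=1$ for some $\chi\neq 1$. The character $\prod_{\chi\ne1}(1-\chi)$ thus vanishes identically. By 1.2, the map $z$ in (S) is zero for $E=U$ and every $X$.

Take $X=\mathrm{pt}$ and $X=V$, and identify $K_G^*(X\times U)$ with $K_G^*(X)$ by (P). Multiplication by $b$ gives, for each $i$, a commutative diagram with exact rows:

$$\begin{array}{ccccccccc}
0&\to&K_G^i(\mathrm{pt})&\to&K_G^i(S(U))&\to&K_G^{i+1}(\mathrm{pt})&\to&0\\
&&\downarrow{\scriptstyle\beta_G}&&\downarrow&&\downarrow{\scriptstyle\beta_G}&&\\
0&\to&K_G^i(V)&\to&K_G^i(V\times S(U))&\to&K_G^{i+1}(V)&\to&0
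\end{array}$$

Since $U^G=0$, every orbit in $S(U)$ has the form $G/H$ with $H\ne G$. On such an orbit, multiplication by $b$ is the bijection $\beta_H$. By 1.3, the middle arrow is bijective. Therefore the left arrow is injective and the right arrow is surjective. As this holds for both values of $i$, the map $\beta_G$ is bijective. ∎

## 2. Freeness of the equivariant K-groups.

**2.1.** Suppose that $V$ has even dimension $2r>0$ and that $G$ preserves its orientation. We recall some linear algebra from [3]. The complex Clifford algebra $C(V)$, with relations $v^2=|v|^2$, is the full endomorphism algebra of a vector space $M$ of dimension $2^r$. There is a grading $M=M^0\oplus M^1$ for which the vectors of $V$ are odd operators, and it is unique up to exchanging the summands. The group $\mathrm{Spin}(V)$ lies in the even part of $C(V)$, and its action on $V$ by conjugation makes it a central extension of $SO(V)$ by $\pm1$.

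Let $\tilde G$ be the pull-back of this extension along $G\to SO(V)$. It acts on $M^0$ and $M^1$, and

$$\gamma(v\cdot m)=(\gamma v)\cdot(\gamma m)\qquad(\gamma\in\tilde G,\ v\in V,\ m\in M). \tag{C}$$

The maps $v:M^0\to M^1$, invertible for $v\neq0$, therefore define a class $b\in K^0_{\tilde G}(V)$.

**2.2. PROPOSITION.** *If $G$ is nilpotent and preserves the orientation of a real representation $V$ of dimension $n$, then $K_G^n(V)$ is free of finite rank and $K_G^{n+1}(V)=0$.*

*Proof.* Adding a trivial real line to $V$ shifts both the dimension and the degree by one, so we may assume that we are in the situation of 2.1. The group $\tilde G$ is nilpotent, being a central extension of $G$. We check that $b$ satisfies the hypothesis of 1.4.

Let $H\subset\tilde G$ be cyclic. A generator acts on $V$ by rotations in $r$ orthogonal planes. As a representation of $H$, the space $V$ thus underlies a sum $U$ of $r$ complex lines. The operators $c(u)$ of 1.2 make $\Lambda U$ a graded $C(V)$-module of dimension $2^r$, so we may identify it with $M$, possibly with the opposite grading.

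The group $H$ now acts on $M$ in two ways, through $\mathrm{Spin}(V)$ and through $\Lambda U$, and both actions satisfy (C). For each $\gamma \in H$, the quotient of the two operators commutes with $C(V)=\mathrm{End}(M)$ and is a scalar. The two actions therefore differ by a character $\chi$ of degree one, and $b$ restricts to $\pm\chi\lambda_U$. As $\pm\chi$ is a unit of $R(H)$, the map $\beta_H$ is bijective by (P).

Theorem 1.4 now gives $K^0_{\tilde G}(V)\cong R(\tilde G)$ and $K^1_{\tilde G}(V)=0$. Finally, the natural map $K_G^*(V)\to K^*_{\tilde G}(V)$ is injective: a left inverse sends a $\tilde G$-bundle to the subbundle fixed by the central element $-1$. ∎

**2.3. THEOREM.** *For every finite group $G$ and every real representation $V$, the abelian groups $K_G^0(V)$ and $K_G^1(V)$ are free of finite rank.*

*Proof.* It is enough to embed them in free abelian groups of finite rank. Put $n=\dim V$.

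Suppose first that $G$ is nilpotent. By 2.2, we may assume that the real line $L=\Lambda^nV$ is a nontrivial representation. Let $H$ be its kernel, so that $S(L)=G/H$. The sequences (S) with $E=L$, for $X=V$ and for $X=V\oplus L$, contain the exact pieces

$$K_G^n(V\oplus L)\longrightarrow K_G^n(V)\longrightarrow K_H^n(V),$$

$$K_H^n(V\oplus L)\longrightarrow K_G^{n+1}(V\oplus L\oplus L)\longrightarrow K_G^{n+1}(V\oplus L).$$

Now $G$ preserves the orientation of $V\oplus L$, and $H$ preserves that of $V$. By 2.2, the two groups on the left vanish and the two on the right are free of finite rank. Since $L\oplus L=L\otimes\mathbf C$ is a complex line, (P) identifies the second middle term with $K_G^{n+1}(V)$. This settles the nilpotent case.

For arbitrary $G$, we use Brauer's theorem [14, Chapter 10] in the following form: there are elements $y_N\in R(N)$, indexed by the nilpotent subgroups $N$ of $G$, such that $\sum_N\mathrm{Ind}_N^G\,y_N=1$ in $R(G)$. Induction is also defined on $K_N^*(V)$, as the direct image of bundles along the finite covering $V\times G/N\to V$. For $x\in K_G^*(V)$, the projection formula gives

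$$x=\sum_N(\mathrm{Ind}_N^G\,y_N)\,x=\sum_N\mathrm{Ind}_N^G\,(y_N\cdot\mathrm{Res}^G_N\,x).$$

Hence restriction embeds $K_G^*(V)$ in $\bigoplus_NK_N^*(V)$, which is free of finite rank by the first case. ∎

## 3. Relation with conjugacy classes. Computation of the ranks.

**3.1.** For a $G$-space $X$, put

$$\hat X=\{(g,x)\in G\times X : gx=x\}=\coprod_{g\in G}X^g,$$

with the action $h(g,x)=(hgh^{-1},hx)$. Taking invariants under a finite group is exact on complex vector spaces, so $X\mapsto(K^*(\hat X)\otimes\mathbf C)^G$ is a $G$-cohomology theory.

Over $X^g$, a $G$-bundle $F$ splits into the eigenbundles $F_{g,\zeta}$ of $g$, and an element $h$ carries $F_{g,\zeta}$ to $F_{hgh^{-1},\zeta}$. The splitting is natural and additive, so it applies to relative groups and to suspensions. Sending $F$ to the family $\big(\sum_\zeta\zeta\,[F_{g,\zeta}]\big)_{g\in G}$ thus defines a morphism of $G$-cohomology theories

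$$\Phi:K_G^*(X)\otimes\mathbf C\longrightarrow(K^*(\hat X)\otimes\mathbf C)^G=\bigoplus_g\,(K^*(X^g)\otimes\mathbf C)^{C_g}.$$

In the last sum, $g$ runs over representatives of the conjugacy classes, and $C_g$ is the centralizer of $g$.

**3.2. PROPOSITION** (cf. [4], [5], [15]). *The map $\Phi$ is bijective when $X$ is a real representation $V$.*

*Proof.* By 1.3 and the exact sequence of the pair $(B(V),S(V))$, it is enough to treat $X=G/H$. Both sides then vanish in degree 1. The map $h\mapsto(h,H)$ identifies the conjugacy classes of $H$ with the $G$-orbits of the finite set $\hat X$. In degree 0, therefore, $\Phi$ goes from $R(H)\otimes\mathbf C$ to the class functions on $H$, and it sends a representation to its character. This is a bijection. ∎

**3.3.** In the terminology of [10], the conjugacy class of $g$ is *even* or *odd* according to the parity of $\dim V^g$. It is *oriented* if $\det(h|_{V^g})=1$ for all $h\in C_g$. In particular, a class with $V^g=0$ is even and oriented. We can now conclude.

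**3.4. THEOREM** (Karoubi). *For any finite group $G$ and any finite dimensional real representation $V$, we have*

$$K_G^0(V)\cong\mathbf Z^{a_0}\qquad\text{and}\qquad K_G^1(V)\cong\mathbf Z^{a_1},$$

*where $a_0$ counts the even oriented conjugacy classes of $G$ and $a_1$ the odd oriented ones.*

*Proof.* Both groups are free of finite rank by 2.3, and their ranks can be read from 3.2. The group $K^i(V^g)$ is $\mathbf Z$ if $i\equiv\dim V^g \bmod 2$, and is zero otherwise. An isometry of $V^g$ acts on it by its determinant, since the rotation group is connected and a reflection acts by $-1$. Hence $(K^i(V^g)\otimes\mathbf C)^{C_g}$ has dimension one if the class of $g$ is oriented and of parity $i$, and is zero in all other cases. ∎

We recover the main example of [10], where the ranks are attributed to Le Gall and Monthubert.

**3.5. COROLLARY.** *Let the symmetric group $\mathfrak S_n$ permute the coordinates of $\mathbf R^n$. Then $K^0_{\mathfrak S_n}(\mathbf R^n)$ (resp. $K^1_{\mathfrak S_n}(\mathbf R^n)$) is free, with one generator for each partition of $n$ into an even (resp. odd) number of distinct parts.*

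*Proof.* The fixed space of a permutation $g$ has a basis indexed by the cycles of $g$, including those of length one. The centralizer acts on this basis through all the permutations which preserve the lengths of the cycles. It therefore preserves the orientation exactly when no two cycles have the same length. ∎
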